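\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amsthm,amssymb,times,microtype,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\W}{\mathcal{W}}

\title{Rotations Make the Maximum Overlap of Two Convex Polygons Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Hair (2025) showed that the maximum overlap of two convex polygons under translation can be found in linear time. We study the problem when rotations are allowed as well. For convex polygons with $n$ and $m\le n$ edges, we prove a lower bound of $(n^3m)^{1-o(1)}$, which is $n^{4-o(1)}$ for polygons of equal size. The bound assumes that satisfiability of $N$-variable CNF formulas of unbounded clause width requires $2^{(1-o(1))N}$ time. We also give a randomized algorithm that solves the problem to $B$ bits of precision in $O(n^3m^2B^{O(1)})$ time. Thus the optimal exponent of $n$ is exactly $3$ when one polygon is small. Our construction also shows, unconditionally, that the overlap can have $\Omega(n^3m)$ local maxima.
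\end{abstract}

\section{Introduction}

A natural way to compare two shapes is to move one of them until it covers as much of the other as possible. We consider this question for convex polygons and \emph{rigid motions}, that is, rotations followed by translations:

\begin{problem}\label{prob:rigid}
Let $P$ and $Q$ be convex polygons with at most $n$ and $m$ edges respectively, where $n\ge m$, whose vertices have $B$-bit integer coordinates. Compute the maximum of $\Area(P\cap\rho(Q))$ over all rigid motions $\rho$, and a motion attaining it, up to an additive error of $1$ in the area.
\end{problem}

The optimum is irrational in general, which is why we allow an error. By scaling the input, the error can be reduced to $2^{-B}$ at the cost of a constant factor in the number of bits. Minimizing the area of the symmetric difference is an equivalent problem.

\paragraph{Motivation and Background.}
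Without rotations, the problem is completely understood. Answering a question of Mount, Silverman, and Wu~\cite{MSW}, de Berg, Cheong, Devillers, van Kreveld, and Teillaud~\cite{BCDKT} solved it in $O(n\log n)$ time in 1998, and Chan and Hair~\cite{CH25} recently obtained linear expected time. Near-linear time is even possible for any fixed number of convex polygons~\cite{KZ}. These algorithms all depend on the fact that the square root of the overlap is concave in the translation.

In shape matching, however, the orientations of the two shapes are usually unknown, and here there has been much less progress. The algorithms that we know of are approximation schemes with polynomial dependence on $1/\eps$. For example, Ahn, Cheong, Park, Shin, and Vigneron~\cite{ACPSV} compute a $(1-\eps)$-approximation in $O(\eps^{-1}\log n+\eps^{-2}\log(1/\eps))$ time. For high precision, the obvious approach is to examine the arrangement of the $2nm$ vertex--edge contact surfaces in the space of motions, for which the generic bound is $O(n^3m^3)$. Conditional lower bounds for overlap problems have been proved for \emph{non-convex} polygons, using comb-shaped gadgets~\cite{ABBCJNR}. We are not aware of any superlinear lower bound in the convex case.

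\paragraph{Is There a Near-Quadratic Algorithm?}
There are reasons to hope for one. Two of the three variables can be optimized in linear time, so only a search over the angle remains, and there are just $O(nm)$ angles at which two edges become parallel. Moreover, rotations are not a serious obstacle for the related \emph{containment} problem. One can decide whether a rigid motion takes $P$ into $Q$ in $O(nm^2)$ time~\cite{Chazelle}, and whether one takes $Q$ into $P$ in $O(m^{O(1/\eps)}n^{1+\eps})$ time~\cite{CH24}. Both bounds are nearly linear when $m$ is small.

\paragraph{Our Results.}
We show that the overlap problem is much harder, assuming the following.

\begin{hypothesis}[CNF-SAT]\label{hyp}
There is no $\eps>0$ for which a randomized algorithm decides the satisfiability of CNF formulas with $N$ variables and at most $2^{\sqrt N}$ clauses, of arbitrary width, in $O(2^{(1-\eps)N})$ time.
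\end{hypothesis}

\begin{theorem}\label{thm:lower}
Assume Hypothesis~\ref{hyp}, and fix $\beta\in(0,1]$ and $\eps>0$. Then Problem~\ref{prob:rigid} cannot be solved in $O((n^3m)^{1-\eps})$ time, even when $m=\lceil n^\beta\rceil$ and $B=O(\log n)$, and even if only the value is required.
\end{theorem}

\begin{theorem}\label{thm:upper}
There is a randomized algorithm that solves Problem~\ref{prob:rigid} with high probability in $O(n^3m^2B^{O(1)})$ expected time.
\end{theorem}

For $m=n$, adding one rotation parameter therefore raises the complexity from linear to at least $n^{4-o(1)}$. Among running times of the form $n^{c}(mB)^{O(1)}$, the best exponent is exactly $c=3$, as one sees by letting $\beta\to0$. The construction behind Theorem~\ref{thm:lower} also has a consequence that needs no hypothesis.

\begin{theorem}\label{thm:maxima}
For all $n\ge m\ge m_0$, where $m_0$ is an absolute constant, there are convex polygons with at most $n$ and $m$ edges and a number $V$ such that the set of rigid motions with overlap greater than $V$ has $\Omega(n^3m)$ connected components. In particular, the overlap has $\Omega(n^3m)$ local maxima.
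\end{theorem}

\paragraph{Why Doesn't Concavity Help?}
Our main idea is to use the two translation variables as \emph{memory}. We design the polygons so that, as the angle increases, the optimal translation oscillates rapidly: its two coordinates reproduce two low-order digits of the angle. The resulting curve in the space of motions visits every point of a three-dimensional grid with about $n^3$ points. A search over the angle alone is then as hard as a search over the whole grid. We repeat this near about $m$ different orientations, at each of which $Q$ presents different edges to the same corners of $P$.

Convexity seems to leave no room for such a construction. When a corner of $P$ sticks out through an edge of $Q$, the area lost is a convex function of the penetration depth, and its derivative is concave. We overcome this in two steps. First, two opposite corners together can produce an \emph{arbitrary} quadratic spline, provided that a large quadratic term is added to it. Second, we order the variables so that the unwanted quadratic terms are passed from each variable to the next, until only a multiple of the squared angle is left. This last term is cancelled by the second-order effect of the rotation.

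\paragraph{Remarks.}
Hypothesis~\ref{hyp} should not be confused with the Strong Exponential Time Hypothesis for bounded clause width. Subexponential algorithms for $k$-SAT with fixed $k$ were announced in October 2026~\cite{OpenAI}; see also~\cite{SH}. We know of no algorithm contradicting Hypothesis~\ref{hyp}, which allows unbounded width and far more than polynomially many clauses. For other recent work on the hardness of geometric problems, see Fischer~\cite{Fischer}.

Some of our ingredients are borrowed. Section~\ref{sec:tests} combines Schuler's width reduction~\cite{Schuler} with Chinese remaindering, which is a standard device in fine-grained reductions (e.g.,~\cite{Williams}), and we claim no novelty for it. Obtaining a product as a difference quotient of univariate functions is familiar from approximation theory~\cite{LLPS}. That a single non-convex direction can make optimization hard is known in high dimensions, from quadratic programming with one negative eigenvalue~\cite{PV}.

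Our upper and lower bounds differ by a factor of $m$. For $m=n$, we leave open where the exponent lies between $4$ and $5$.

\section{Preliminaries}

We work in the word RAM model. We assume that polygons have no two consecutive collinear edges. We write $\Rot_\theta$ for the counterclockwise rotation by $\theta$ about the origin, and $\nu^\perp:=\Rot_{\pi/2}\nu$.

\paragraph{The Objective Function.}
We use the following consequence of the Brunn--Minkowski inequality; see~\cite{BCDKT}.

\begin{lemma}\label{lem:concave}
For convex polygons $X$ and $Y$, the function $\sqrt{\Area(X\cap(Y+t))}$ is concave on the set of all $t$ where it is positive. In particular, the minimum overlap along a segment of translations is attained at an endpoint.
\end{lemma}

\paragraph{Splines.}
A \emph{spline} is a continuously differentiable, piecewise quadratic function $\psi:\R\to\R$ with finitely many pieces. Its second derivative is a step function. Let $\|\psi\|$ be $\sup|\psi''|$ plus the sum of the absolute values of the jumps of $\psi''$. We call $\psi$ \emph{admissible} if
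\[\psi(\sigma)=A^+(\sigma)+A^-(-\sigma),\]
where $A^+$ and $A^-$ are splines, each with no more pieces than $\psi$, whose second derivatives are non-increasing and at least $1$. These are the functions that a pair of opposite corners will produce.

\begin{lemma}\label{lem:admissible}
If $\psi$ is a spline and $\Lambda\ge\|\psi\|+1$, then $\psi(\sigma)+\Lambda\sigma^2$ is admissible.
\end{lemma}

\begin{proof}
Write $\psi''=c+f-g$, where $c$ is the value on the leftmost piece, and $f$ and $g$ accumulate the upward and downward jumps. Set $(A^+)''(\sigma)=\Lambda+c-g(\sigma)$ and $(A^-)''(\sigma)=\Lambda+f(-\sigma)$. Both are non-increasing and at least $1$, and $(A^+)''(\sigma)+(A^-)''(-\sigma)=\psi''(\sigma)+2\Lambda$. It remains to choose the constants of integration.
\end{proof}

\section{From Formulas to Linear Tests}\label{sec:tests}

We first replace satisfiability by a search problem on a four-dimensional grid.

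\begin{definition}[Test System]
A \emph{test} is a condition $\ell(X,Y,Z,I)\in S$, where $\ell$ is a linear form with integer coefficients and $S$ is a finite set of integers. An \emph{$(L,M)$-test system} is a collection of tests that includes the three \emph{range tests} $X,Y,Z\in\{0,\ldots,L-1\}$. A \emph{solution} is an integer point $(X,Y,Z,I)$ with $|I|\le M$ that passes every test. We write $r$ for the number of tests, and $s:=r+\sum|S|$ for the size of the system.
\end{definition}

We only consider systems in which $L$ is sufficiently large, $M\ge1$ is an integer, and $M$, $r$, and all integers appearing in the tests have absolute value $L^{O(1)}$.

\begin{lemma}\label{lem:tests}
Fix $\beta\in(0,1]$ and let $N':=N/(3+\beta)$. Given a CNF formula with $N$ variables and at most $2^{\sqrt N}$ clauses, we can construct $2^{o(N)}$ test systems in time $2^{N'+o(N)}$ such that the formula is satisfiable if and only if one of the systems has a solution. Each system satisfies
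\[L,s=2^{N'+o(N)},\qquad M\le 2^{\beta N'+o(N)},\qquad r\le 2^{o(N)}.\]
\end{lemma}

\begin{proof}
We first reduce the width to $k:=\lceil N^{3/4}\rceil$, following Schuler~\cite{Schuler}. While some clause has more than $k$ literals, branch: either replace the clause by its first $k$ literals, or set these literals to false and simplify. Along any path, the first option is taken at most $2^{\sqrt N}$ times and the second at most $N/k$ times. So we obtain at most $(2^{\sqrt N}+1)^{N/k}=2^{o(N)}$ formulas. We build one system for each.

Split the variables into four groups, three of size $\lceil N'\rceil$ and one of size at most $\beta N'$. Split each group into $O(N/b)$ blocks of at most $b:=\lceil2\log_2N\rceil$ variables, all but one of them full. Give every block its own prime $p\in[2^b,2^{b+1}]$. Write $(X_1,\ldots,X_4)=(X,Y,Z,I)$. Every integer point encodes an assignment: a block of group $g$ with prime $p$ receives the low-order bits of $X_g\bmod p$. By the Chinese remainder theorem, every assignment is encoded by a point with $0\le X_g<\Pi_g$, where $\Pi_g$ is the product of the primes of group $g$. Let $L:=\max\{\Pi_1,\Pi_2,\Pi_3\}$ and $M:=\Pi_4$. Each group loses only $O(N/b+b)$ bits, so these numbers have the claimed sizes.

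Now consider a clause. Let $q_g$ be the product of the primes of the blocks of group $g$ that it touches, and let $q:=q_1q_2q_3q_4\le2^{(b+1)k}=2^{o(N)}$. Define $\ell:=\sum_g(q/q_g)X_g$. The value of $\ell$ determines $X_g\bmod q_g$ for each $g$, so it determines whether the encoded assignment satisfies the clause. Let $S$ consist of the values in $[0,4q\max\{L,M\}]$ for which it does. These tests and the range tests form the required system.
\end{proof}

The next two sections prove the following, which is the core of the paper.

\begin{theorem}[Geometric Reduction]\label{thm:reduction}
Given an $(L,M)$-test system, we can construct in $(s+rM)\log^{O(1)}L$ time a number $V$ and convex polygons $P$ and $Q$, with $O(s)$ and $O(rM)$ edges and $O(\log L)$-bit integer coordinates, with the following property. Their maximum overlap under rigid motions is at least $V+2$ if the system has a solution, and at most $V-2$ otherwise.
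\end{theorem}

In its proof, $O^*(\cdot)$ and $\Omega^*(\cdot)$ hide factors $L^{O(1)}$ and $L^{-O(1)}$, respectively. We choose parameters one after another, and a hidden factor never depends on the parameter currently being chosen. Every ``sufficiently small'' parameter can then be taken to be a constant negative power of $L$.

\section{Folding the Grid into One Variable}\label{sec:fold}

Throughout, $v=(x,y,z)\in\R^3$. In Section~\ref{sec:polygons}, $x$ will be a small rotation and $(y,z)$ a small translation. Here we define the function that we would like the lost area to imitate, and then write it in terms of admissible splines.

\paragraph{The Target Function.}
Let $U$ be the largest sum of absolute values of the coefficients of a test. For a test $(\ell,S)$, let $\varphi_S:\R\to[0,1]$ be a spline that equals $0$ on $S$ and equals $1$ at distance at least $1/(4U)$ from $S$. We can take it to have $O(|S|+1)$ pieces and $\|\varphi_S\|=O^*(1)$. Define
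\[T(v,I):=\sum_{(\ell,S)}\varphi_S(\ell(x,y,z,I)).\]
For a sufficiently small $\delta\le1/(4L)$, let $w:\R\to[0,L]$ be the continuous sawtooth function with
\[w(k+\delta u)=u\qquad\text{for all }k\in\{0,\ldots,L-1\}\text{ and }u\in[0,L].\]
It returns linearly to $0$ on each interval $[k+\delta L,k+1]$, and it vanishes outside $[0,L]$. For weights $K_1,K_2\ge1$ to be chosen later, let
\[\Phi(v,I):=T(v,I)+\max\{|x|-L,0\}^2+K_1(y-w(x))^2+K_2(z-w(y))^2.\]
The last two terms tie $v$ to the curve $y=w(x)$, $z=w(y)$, which passes close to every grid point.

\begin{lemma}\label{lem:target}
The following hold for every integer $I$ with $|I|\le M$.
\begin{enumerate}
\item If $(X,Y,Z,I)$ is a solution, then $\Phi(v,I)\le1/10$ for some $v$ with $\|v-(X,Y,Z)\|_\infty\le1/4$.
\item If $\Phi(v,I)<1$, then $\|v-(X,Y,Z)\|_\infty\le1/4$ for some solution $(X,Y,Z,I)$.
\item For all $v$, we have $1+|v|^2\le2\Phi(v,I)+7L^2$.
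\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $z=Z$, $y=Y+\delta z$, and $x=X+\delta y$. All terms other than $T$ vanish, and $T=O^*(\delta)\le1/10$.

For (2), we have $T<1$, so the value of each form is within $1/(4U)$ of its set $S$. The range tests show that each coordinate of $v$ is within $1/(4U)$ of an integer. Rounding $v$ changes each form by at most $1/4$. The new value is an integer within $1/2$ of $S$, so it belongs to $S$.

For (3), use $y^2\le2(y-w(x))^2+2L^2$ and the analogous inequalities for $z$ and $x$.
\end{proof}

\paragraph{Windows.}
The variable $I$ will be selected by the approximate orientation of $Q$. Define the set of \emph{windows}
\[\W:=\{(I,I')\in\mathbb{Z}\times\R: I^2+I'^2=M^2\}.\]
It has $4M$ elements and is closed under negation. The extra coordinate $I'$ serves only to turn multiples of $I^2$ into constants. For $\omega=(I,I')$ we write $\Phi(v,\omega):=\Phi(v,I)$. Let $\gamma:=1/(140L^2)$.

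\begin{lemma}[Decomposition]\label{lem:decomp}
We can choose $K_1,K_2,C,\Gamma\ge1$, a number $C_0$, an angle $\alpha\in(0,1/10]$, and unit vectors $\nu_0,\ldots,\nu_J$ with $2\le J=O(r)$, together with numbers $a_j$, linear functions $d_j:\R^2\to\R$, and splines $A_j^+,A_j^-$ for $1\le j\le J$, such that the following hold.
\begin{enumerate}
\item Any two of the vectors $\pm\nu_0,\ldots,\pm\nu_J$ form an angle of at least $\alpha$.
\item Each $(A_j^\pm)''$ is non-increasing and at least $100/\alpha$. The splines have $O(s)$ pieces in total.
\item Let $\ell_j:=a_jx+\nu_j\cdot(y,z)+d_j(\omega)$ and
\[G(v,\omega):=\sum_{j=1}^J\big(A_j^+(\ell_j)+A_j^-(-\ell_j)\big)-Cx^2.\]
Then $|G(v,\omega)/\Gamma-C_0-\Phi(v,\omega)|\le\gamma(1+|v|^2)$ for all $v\in\R^3$ and $\omega\in\W$.
\end{enumerate}
All of these numbers, all coefficients and breakpoints, and $1/\alpha$ have absolute value $O^*(1)$.
\end{lemma}

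\begin{proof}
A \emph{term} is an expression $\psi(\ell)$, where $\psi$ is a spline and $\ell=\sum_kc_ku_k$ is a linear form in $(u_1,\ldots,u_5)=(x,y,z,I,I')$. It is admissible if $\psi$ is. We proceed in four steps.

\emph{Step 1: Making a term admissible.} Let $\Lambda:=\|\psi\|+1$. By Lemma~\ref{lem:admissible},
\begin{equation}\label{eq:dress}
\psi(\ell)+32\Lambda\sum_kc_k^2u_k^2\ =\ \psi(\ell)+\Lambda\sum_{e\in\{\pm1\}^5}\Big(\sum_ke_kc_ku_k\Big)^2
\end{equation}
is a sum of $32$ admissible terms. We call $32\Lambda c_k^2$ the \emph{cost} of $\psi(\ell)$ in the variable $u_k$.

\emph{Step 2: Splitting a coupling into terms.} Consider
\[K(u'-w(u))^2=Ku'^2+Kw(u)^2-2Ku'w(u),\]
where $(u,u')$ is $(y,z)$ or $(x,y)$, and $K=O^*(1)$ has already been chosen. Let $\bar w(u):=\int_0^uw$, which is a spline. Since $w$ is $(1/\delta)$-Lipschitz, for every $\eta>0$ we have
\[\Big|u'w(u)-\frac{\bar w(u+\eta u')-\bar w(u)}{\eta}\Big|\le\frac{\eta u'^2}{2\delta}.\]
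The function $w^2$ is a spline plus a linear combination of $O(L)$ functions $|u-b|$. Replacing each $|u-b|$ by a tangent parabola on $[b-\eta,b+\eta]$ gives a spline within $O^*(\eta)$ of $w^2$. Thus, up to an error of $O^*(\eta)(1+|v|^2)$, the coupling equals
\begin{equation}\label{eq:coupling}
Ku'^2+\psi(u)-\frac{2K}{\eta}\,\bar w(u+\eta u')
\end{equation}
for a spline $\psi$ with $O(L)$ pieces. The important point is that the total cost in $u'$ of the last two terms is
\[32\,(2K\|\bar w\|/\eta+1)\,\eta^2=O^*(\eta).\]
We choose $\eta$ so that this cost is at most $1$ and the error is at most $(\gamma/3)(1+|v|^2)$. The cost in $u$ is large, but it is still $O^*(1)$.

\emph{Step 3: Paying the costs.} Start with the terms of $T$ and the term $\max\{|x|-L,0\}^2$. Let $K_2$ be their total cost in $z$ plus $2$, and apply Step~2 to $K_2(z-w(y))^2$. Next let $K_1$ be the total cost in $y$ of all terms so far plus $2$, and apply Step~2 to $K_1(y-w(x))^2$. This second application has no cost in $z$.

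We have now approximated $\Phi$ by $K_1y^2+K_2z^2$ plus $O(r)$ terms. Their total costs $c_x,c_y,c_z,c_I$ in $x,y,z,I$ satisfy $c_x\ge1$, $c_y\le K_1-1$, and $c_z\le K_2-1$, and they have no cost in $I'$. Replace each of these terms by~\eqref{eq:dress}, and add the four admissible terms
\[(K_1-c_y)y^2,\qquad(K_2-c_z)z^2,\qquad I^2,\qquad(c_I+1)I'^2.\]
The result is a sum of $J=O(r)$ admissible terms. For $\omega\in\W$, it is within $(2\gamma/3)(1+|v|^2)$ of $\Phi+c_xx^2+C_0$, where $C_0:=(c_I+1)M^2$.

\emph{Step 4: Separating the directions.} Let $b_j\in\R^2$ be the vector of $(y,z)$-coefficients of the $j$-th term. Each of our splines satisfies $|\psi'(\sigma)|=O^*(1+|\sigma|)$. So moving every $b_j$ by at most $\eta'$ changes the sum by $O^*(\eta')(1+|v|^2)$, which is at most $(\gamma/3)(1+|v|^2)$ for a sufficiently small $\eta'$. Within distance $\eta'$ of $b_j$, the vectors of length at least $\eta'/2$ realize an interval of directions of length $\Omega^*(\eta')$. Starting from $\nu_0:=(1,0)$, we can therefore move the $b_j$ one at a time so that the vectors $\nu_j:=b_j/|b_j|$ satisfy (1) with $\alpha=\Omega^*(1)$.

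Finally, divide the $j$-th form by $|b_j|$ and rescale the argument of its spline to compensate. The second derivatives of the two halves of the spline remain non-increasing, and they are $\Omega^*(1)$. Multiplying all splines by a suitable $\Gamma=O^*(1)$ gives (2), and (3) holds with $C:=\Gamma c_x$.
\end{proof}

\section{Building the Polygons}\label{sec:polygons}

We now realize $G$ as the area of the part of $P$ that is not covered by $Q$. Let
\[\kappa:=C/J,\qquad R:=1+\alpha^2/100,\qquad R':=1+\alpha^2/200.\]
Assign to the windows $\omega\in\W$ angles $\theta_\omega\in[0,\alpha/4]$ that are at least $\alpha/(16M)$ apart. Our last parameter is a sufficiently small $\mu>0$.

\paragraph{The Polygon $P$.}
For each $j\in\{1,\ldots,J\}$ we build two \emph{corners}, one with $(\nu,a,A)=(\nu_j,a_j,A_j^+)$ and one with $(\nu,a,A)=(-\nu_j,-a_j,A_j^-)$. Write points as $h\nu+\xi\nu^\perp$, and think of $h$ as the height. The corner is the polygonal chain
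\[h=1-\mu^4\sigma,\qquad \xi=\mu a\pm\tfrac12\big(\mu^2\kappa+\mu^4A'(\sigma)\big),\qquad\sigma_0\le\sigma\le\mu^{-2},\]
where $\sigma_0$ is the value at which the width $\mu^2\kappa+\mu^4A'(\sigma)$ vanishes. We call $\sigma$ the \emph{depth}.

Since $A'$ is increasing and concave, the chain is convex. It is symmetric about the axis $\xi=\mu a$, and its apex has depth $\sigma_0$, where $-\sigma_0$ is both $\Omega^*(\mu^{-2})$ and $O^*(\mu^{-2})$. Hence the chain has diameter $O^*(\mu^2)$ and lies within $O^*(\mu)$ of the point $\nu$. Its edges have absolute slope $2/A''$, which is between $\Omega^*(1)$ and $\alpha/50$.

Let $P$ be the convex hull of the $2J$ corners and the two \emph{pins} $\pm(R-\mu^2)\nu_0$. It has $O(s)$ edges. Every corner lies on the boundary of $P$. Indeed, the outer unit normal of an edge of a corner has inner product at least $\cos(\alpha/50)-O^*(\mu)$ with the points of that edge. Its inner product with the pins and the other corners is at most $R\cos(49\alpha/50)+O^*(\mu)$, which is smaller.

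\paragraph{The Polygon $Q$.}
For each window, define the convex polygon
\[H_\omega:=\{p\in\R^2:\ |\nu_j\cdot p+\mu^4d_j(\omega)|\le1\text{ for }j=1,\ldots,J\}.\]
Its edges cut the tips off the corners of $P$. Note that $\Rot_\pi H_\omega=H_{-\omega}$. Let $D$ be the convex hull of the points
\begin{equation}\label{eq:generators}
\pm R\Rot_{-\theta_\omega}\nu_0\quad\text{and}\quad\pm R'\Rot_{-\theta_\omega}\nu_j\qquad(\omega\in\W,\ 1\le j\le J).
\end{equation}
The purpose of $D$ is that the pins fit inside it only at certain orientations. We set
\[Q:=D\cap\bigcap_{\omega\in\W}\Rot_{-\theta_\omega}H_\omega.\]
This polygon has $O(rM)$ edges. Both $P$ and $Q$ have diameter at most $3$ and contain a disk of radius $\Omega(\alpha)$ about the origin.

For $v=(x,y,z)$, define the rigid motion
\[\rho_v(p):=\Rot_{\arctan(\mu^3x)}\big(p-\mu^4(y,z)\big).\]
The intended placements of $Q$ are $Q_{v,\omega}:=\rho_v(\Rot_{\theta_\omega}Q)$. They satisfy $Q_{v,\omega}\subseteq\rho_v(H_\omega)$.

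\paragraph{Computing the Lost Area.}
The next lemma shows where the term $-Cx^2$ comes from. When a line is rotated about the origin, its intersection with the axis of a corner moves outward to second order, so less of the corner is cut off.

\begin{lemma}\label{lem:area}
There is a number $E=O^*(\mu^4)$ such that, for all $\omega\in\W$ and $|v|\le\mu^{-3/2}$,
\[\Area(P\setminus\rho_v(H_\omega))=E+\mu^8\big(G(v,\omega)+O^*(\sqrt\mu)\,x^2\big).\]
\end{lemma}

\begin{proof}
Consider the corner $(\nu_j,a_j,A_j^+)$, and drop the indices. With $\theta=\arctan(\mu^3x)$, the corresponding halfplane of $\rho_v(H_\omega)$ is
\[h\cos\theta+\xi\sin\theta\le1-\mu^4(\ell-ax).\]
Its boundary line meets the axis $\xi=\mu a$ at height $(1-\mu^4(\ell-ax))\sqrt{1+\mu^6x^2}-\mu^4ax$. Since $|\ell|=O^*(1+|v|)$, this point has depth
\begin{equation}\label{eq:depth}
\sigma=\ell-\tfrac12\mu^2x^2+O^*(\mu^4)\,x^2.
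\end{equation}
In particular $|\sigma|=O^*(\mu^{-3/2})$, and the line has absolute slope $\mu^3|x|\le\mu^{3/2}$. So the line separates the apex of the corner from its two endpoints. The part of $P$ beyond the line is thus a cap bounded by the line and the corner. The $2J$ caps are disjoint, and their union is $P\setminus\rho_v(H_\omega)$.

The horizontal line at depth $\sigma$ cuts off the area
\[\int_{\sigma_0}^{\sigma}\big(\mu^2\kappa+\mu^4A'(u)\big)\mu^4\,du=E'+\mu^6\kappa\sigma+\mu^8A(\sigma),\]
where $E'=O^*(\mu^4)$ depends only on the corner. Its chord has length $c=O^*(\mu^2)$, and the actual line passes through the midpoint of this chord. Tilting the horizontal line into the actual one adds one wedge and removes another. The edges of the corner have absolute slope $\Omega^*(1)$, so the ends of the chord move by $O^*(\mu^3|x|c)$. Hence each wedge has area $\mu^3|x|c^2/8+O^*(\mu^6x^2c^2)$, and the net change is $O^*(\mu^{10})\,x^2$.

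By~\eqref{eq:depth}, we also have $A(\sigma)-A(\ell)=O^*(\mu^{-3/2})\cdot\mu^2x^2$. The cap therefore has area
\[E'+\mu^6\kappa\ell+\mu^8\big(A(\ell)-\tfrac12\kappa x^2+O^*(\sqrt\mu)\,x^2\big).\]
For the opposite corner, the same calculation applies with $-\ell$ in place of $\ell$, so the terms $\pm\mu^6\kappa\ell$ cancel. Summing over all corners and using $J\kappa=C$ proves the lemma.
\end{proof}

For a convex polygon $X$, define
\[\loss(X):=\frac{\Area(P\setminus X)-E}{\Gamma\mu^8}-C_0.\]
Maximizing the overlap is the same as minimizing the loss. By Lemmas~\ref{lem:area}, \ref{lem:decomp}, and~\ref{lem:target}(3), for $|v|\le\mu^{-3/2}$ we have
\begin{equation}\label{eq:loss}
|\loss(\rho_v(H_\omega))-\Phi(v,\omega)|\ \le\ 2\gamma(1+|v|^2)\ \le\ \frac{\Phi(v,\omega)}{35}+\frac1{10}.
\end{equation}
In particular, this loss is less than $1/4$ if $\Phi\le1/10$, and greater than $3/4$ if $\Phi\ge1$.

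\paragraph{Controlling All Placements.}
We need two more facts. The other edges of $Q$ do not interfere with the intended placements, and there are no good placements at other orientations.

\begin{lemma}\label{lem:inactive}
If $|v|\le2L$, then $P\cap Q_{v,\omega}=P\cap\rho_v(H_\omega)$.
\end{lemma}

\begin{proof}
The motion $\rho_v^{-1}$ moves each point of $P$ by $O^*(\mu^3)$. So it suffices to show that $P$ lies inside $\Rot_{\theta_\omega}D$, and inside $\Rot_{\theta_\omega-\theta_{\omega'}}H_{\omega'}$ for each $\omega'\ne\omega$, at distance $\Omega^*(\mu^2)$ from their boundaries.

The first polygon contains $\conv\{\pm R\nu_0,\pm R'\nu_1,\ldots,\pm R'\nu_J\}$, which contains a disk of radius $\Omega(\alpha)$ about the origin. By convexity, the pins are inside with margin $\Omega(\alpha\mu^2)$, and the corners with margin $\Omega(\alpha^3)-O^*(\mu)$.

Each line defining the second polygon is at distance $1\pm O^*(\mu^4)$ from the origin. Its normal forms an angle of at least $\alpha/(16M)$ with each of $\pm\nu_1,\ldots,\pm\nu_J$, and of at least $3\alpha/4$ with $\pm\nu_0$. Both $\cos(\alpha/(16M))$ and $R\cos(3\alpha/4)$ are $1-\Omega^*(1)$, so the corners and pins are inside with margin $\Omega^*(1)$.
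\end{proof}

\begin{lemma}\label{lem:pin}
If a rigid motion $\rho$ satisfies $\loss(\rho(Q))\le3/4$, then $\rho(Q)\subseteq\rho_v(H_\omega)$ for some $\omega\in\W$ and some $v=(x,y,z)$ with $|x|=O^*(1/\mu)$.
\end{lemma}

\begin{proof}
The assumption gives $\Area(P\setminus\rho(Q))=O^*(\mu^4)$. Suppose a point of $P$ is at distance $\Delta>0$ from $\rho(Q)$. The copy of $P$ scaled about this point by $\min\{1,\Delta/4\}$ lies in $P\setminus\rho(Q)$, so $\Delta=O^*(\mu^2)$.

Applying this to the pins, we obtain $p_+,p_-\in D$ such that $\rho(p_\pm)$ is within $O^*(\mu^2)$ of $\pm R\nu_0$. Since $D$ is centrally symmetric, it contains $p:=(p_+-p_-)/2$. If $\theta$ is the angle of $\rho$, then $\Rot_\theta p$ is within $O^*(\mu^2)$ of $R\nu_0$. Write $p=\sum_k\lambda_kg_k$ as a convex combination of the points~\eqref{eq:generators}. Then
\[\sum_k\lambda_k(R^2-|g_k|^2)+\sum_{k<l}\lambda_k\lambda_l|g_k-g_l|^2=R^2-|p|^2=O^*(\mu^2).\]
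There are $O^*(1)$ points $g_k$, their pairwise distances are $\Omega^*(1)$, and $R^2-R'^2=\Omega^*(1)$. So the largest weight $\lambda_k$ is $1-O^*(\mu^2)$, and it belongs to a point of norm $R$. Hence $\theta$ is within $O^*(\mu^2)$ of $\theta_\omega$ or of $\theta_\omega+\pi$ for some window $\omega$. The lemma follows because $\Rot_{\theta_\omega}Q\subseteq H_\omega$ and $\Rot_{\theta_\omega+\pi}Q\subseteq H_{-\omega}$.
\end{proof}

\paragraph{Putting It All Together.}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If the system has a solution, then Lemma~\ref{lem:target}(1), Lemma~\ref{lem:inactive}, and~\eqref{eq:loss} give a placement of $Q$ with loss less than $1/4$.

Conversely, suppose that some placement has loss at most $3/4$. Take $v$ and $\omega$ from Lemma~\ref{lem:pin}, so that $\loss(\rho_v(H_\omega))\le3/4$. We claim that $|v|\le\mu^{-3/2}$. Otherwise, the segment from $v_0:=(x,0,0)$ to $v$ contains a point $v_1$ with $|v_1|=\mu^{-3/2}$. By~\eqref{eq:loss}, the loss at $v_0$ is $O^*(1+x^2)=O^*(\mu^{-2})$. By~\eqref{eq:loss} and Lemma~\ref{lem:target}(3), the loss at $v_1$ is $\Omega(\mu^{-3})$. Only the translation changes along the segment, so this contradicts Lemma~\ref{lem:concave}. Thus~\eqref{eq:loss} applies at $v$ and gives $\Phi(v,\omega)<1$. By Lemma~\ref{lem:target}(2), the system has a solution.

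It remains to make the coordinates integers. All of our choices are explicit, and both polygons contain a disk of radius $\Omega^*(1)$ about the origin. So by computing with $O(\log L)$ bits, rounding the vertices, and taking convex hulls, we obtain in near-linear time polygons within Hausdorff distance $\mu^{9}$ of $P$ and $Q$, with vertices on a grid of spacing $\mu^{10}$. Every overlap changes by $O(\mu^9)$, whereas the two cases are separated by a gap of $\Gamma\mu^8/2$. We scale by $\mu^{-10}$, and let $V$ be the scaled overlap corresponding to loss $1/2$, computed to within $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Theorem~\ref{thm:reduction} to each system from Lemma~\ref{lem:tests}. For a suitable $n=2^{N'+o(N)}$, the polygons have at most $n$ and $m=\lceil n^\beta\rceil$ edges, and $n^3m=2^{N+o(N)}$. Suppose the maximum overlap can be computed in $O((n^3m)^{1-\eps})$ time, where without loss of generality $\eps\le1/2$. Repeating each call $O(N)$ times to reduce the error probability, we decide satisfiability in $2^{(1-\eps)N+o(N)}$ time. This contradicts Hypothesis~\ref{hyp}.
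\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxima}]
Use the system consisting of only the range tests, with $L=\Theta(n)$ and $M=\Theta(m)$, and skip the rounding. For each window $\omega$ and each of the $L^3$ grid points $(X,Y,Z)$, consider the placements $Q_{v,\omega}$ with $\|v-(X,Y,Z)\|_\infty\le1/3$. These form $4ML^3$ disjoint cubes in the space of motions. By Lemma~\ref{lem:target}, Lemma~\ref{lem:inactive}, and~\eqref{eq:loss}, the loss exceeds $3/4$ on the boundary of each cube and is less than $1/4$ somewhere inside it. So each cube contains its own component of the set of motions with loss less than $1/2$.
\end{proof}

\section{The Algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:upper}. The plan is to cover the space of motions by $O(n^3m^2B)$ pieces of constant complexity, on each of which the overlap is approximated by a polynomial of degree $O(B)$. Note that $\log n=O(B)$ if $n$ is the actual number of edges.

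We parametrize rotations by $\tau=\tan(\theta/2)\in[-1,1]$, and run the algorithm for both $Q$ and $-Q$. A subscript $\tau$ indicates a rotated object. We want to maximize $F(\tau,t):=\Area(P\cap(Q_\tau+t))$.

\paragraph{The Configuration Space.}
Fix a value of $\tau$ at which no edge of $P$ is parallel to an edge of $Q_\tau$. As in~\cite{MSW,BCDKT}, consider the following convex \emph{regions} in the plane of translations:
\[p-Q_\tau,\qquad P-q_\tau,\qquad e-f_\tau.\]
Here $p$ and $e$ range over the vertices and edges of $P$, and $q$ and $f$ over those of $Q$. The regions are bounded by the $2nm$ \emph{contact segments} $p-f_\tau$ and $e-q_\tau$. For a point $t$ on no contact segment, the \emph{signature} of $t$ is the set of regions containing it. These regions correspond one-to-one to the vertices of $P\cap(Q_\tau+t)$.

The area is a sum of one term for each vertex. Indeed, if a counterclockwise side $ab$ of the intersection lies on an edge starting at $o$, then it contributes $\frac12\det(a,b)=\frac12\det(o,b)-\frac12\det(o,a)$. Hence, at a point with signature $\Sigma$,
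\begin{equation}\label{eq:formula}
F(\tau,t)=\sum_{X\in\Sigma}g_X(\tau,t),
\end{equation}
where $g_X$ has degree at most $2$ in $t$. Between consecutive values of $\tau$ with parallel edges, the coefficients of $g_X$ are rational functions of $\tau$ of constant degree with $O(B)$-bit coefficients. Their poles are among $\pm i$ and the $O(nm)$ real values with parallel edges.

\begin{lemma}\label{lem:hull}
For fixed $\tau$ and a nonempty signature $\Sigma$, formula~\eqref{eq:formula} holds on the closed convex hull of the points with signature $\Sigma$.
\end{lemma}

\begin{proof}
The signature determines the cyclic sequence of vertices of the intersection, and each vertex is an affine function of $t$. At a convex combination $t$ of points with signature $\Sigma$, these vertices still lie in $P\cap(Q_\tau+t)$. Consecutive ones still lie on a common edge of $P$ or $Q_\tau+t$, in the same order. So they trace out the boundary of the intersection. The formula extends to the closure by continuity.
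\end{proof}

\paragraph{Approximating by Polynomials.}
Recursively bisect $[-1,1]$ until the distance from the current interval to every pole is at least four times its length. Call the resulting intervals \emph{slabs}. An interval that reaches length $2^{-cB}$ without becoming a slab is discarded, where $c$ is a large constant. Each pole causes $O(1)$ bisections per level, so there are $O(nmB)$ slabs. The discarded intervals have total length $O(nm2^{-cB})$. Since $F$ is $2^{O(B)}$-Lipschitz, discarding them changes the maximum by less than $1/10$.

On a slab, the Taylor series of the coefficients of $g_X$ about the midpoint converge geometrically. We replace $g_X$ by a polynomial of degree $O(B)$ with dyadic coefficients, computed on demand, that is accurate enough to change~\eqref{eq:formula} by less than $1/10$ whenever the polygons intersect. We also give each region a random $cB$-bit integer. The \emph{label} of a signature consists of the sum of the polynomials of its regions and the sum of their integers. The latter serves as a fingerprint.

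\paragraph{Tracking the Edges.}
As $\tau$ varies, the edges of the arrangement of contact segments appear and disappear. A \emph{record} consists of an open interval of $\tau$ within a slab, an edge of the arrangement that exists throughout this interval, a side of that edge, and the label on that side. The endpoints of the edge are rational functions of $\tau$ of constant degree.

\begin{lemma}\label{lem:records}
In $O(n^3m^2B^{O(1)})$ time, we can compute $O(n^3m^2B)$ records that describe both sides of every edge of the arrangement, for all but finitely many $\tau$ in the slabs.
\end{lemma}

\begin{proof}
We treat each contact segment $s$ separately. Call $\tau$ \emph{critical} if it bounds a slab, or if for some other segment $s'$, an endpoint of one of $s,s'$ lies on the line through the other. We exclude incidences that hold for all $\tau$. These occur only when $s$ and $s'$ share an endpoint $p-q_\tau$. There are $O(nmB)$ critical values.

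Between consecutive critical values, the set of segments crossing $s$ is fixed, and no other segment meets the interior of $s$. This set has size at most $2(n+m)$, because the contact segments form the boundaries of $n+m$ convex polygons (an observation from~\cite{BCDKT}). Moving along $s$ past a crossing segment adds a fixed increment to the labels, coming from the three regions bounded by that segment.

After each critical value we start afresh. We sort the $O(n)$ crossing points, merging any that coincide identically. We find the labels of the first edge by intersecting the polygons at a sample placement on each side of it, and we find the other labels by prefix sums. This creates $O(n)$ records in $O(nB^{O(1)})$ time. Until the next critical value, we maintain the order of the crossing points by a standard sweep. Whenever several points meet, only the edges incident to them need new records.

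It remains to count these meetings. Each segment crosses $s$ during $O(1)$ maximal intervals of $\tau$. When such an interval begins, only $O(n)$ other segments cross $s$. So only $O(nm\cdot n)$ pairs of segments ever cross $s$ simultaneously, and the crossing points of each pair meet $O(1)$ times. Thus $s$ has $O(n^2mB)$ records. Summing over the $2nm$ segments proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Group the records by slab and fingerprint. With high probability, distinct signatures among the records have distinct fingerprints, and only the empty signature has fingerprint $0$. We ignore the groups of the empty signature.

Give the records random priorities, and sweep each group in order of $\tau$. At any time, let the \emph{apex} be a fixed endpoint of the live record with the smallest priority, and form a triangle from the apex and each live edge. These triangles cover all points with the signature of the group, since the ray from the apex through such a point eventually meets a live edge. By Lemma~\ref{lem:hull}, the polynomial of the group approximates $F$ on every triangle.

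Suppose that at some moment $k$ records are inserted or deleted, and that $k'\ge1$ are live afterwards. The apex changes with probability at most $k/k'$, in which case we rebuild $k'$ triangles. Otherwise we create at most $k$. So the expected number of moving triangles is linear in the number of records.

Each moving triangle sweeps out a semialgebraic set in $\R^3$ of constant description complexity with $O(B)$-bit coefficients. Maximizing a polynomial of degree $O(B)$ over such a set to within $1/10$, and finding a rational point that nearly attains the maximum, takes $B^{O(1)}$ bit operations, because the number of variables is constant~\cite{BPR}. We return the best point found. The finitely many omitted values of $\tau$ do not matter, by continuity. The total error is less than $1$, and the expected running time is $O(n^3m^2B^{O(1)})$.
\end{proof}

\end{document}
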